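\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\f}{\boldsymbol{f}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Zeta functions by counting monomials]{Rationality and poles of zeta functions for analytic mappings, by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veys and Zuniga-Galindo proved that the Igusa local zeta function of a $p$-adic analytic mapping is rational, and that its poles are controlled by the numerical data of any log-principalization of the associated ideal. We give a short self-contained proof that invokes no theorem on resolution, principalization or cell decomposition. Rationality comes from an induction on the number of terms of a power series. A monomial substitution turns a sum of $k+1$ terms into a monomial times a germ of order at most $k$, and a Tschirnhaus transformation, together with induction on the dimension, turns this into a sum of at most $k$ terms. The same lemmas give the largest real pole, and the list of possible poles of a non-degenerate mapping in terms of its Newton polyhedron.
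\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $K$ of $\mathbb{Q}_p$, with valuation ring $R_K$, maximal ideal $P_K$ and residue field of $q$ elements. We write $|z|=q^{-\ord z}$ for $z\in K$, and $\|z\|=\max_i|z_i|$ for a vector $z$. The Haar measure $|dx|$ on $K^n$ gives volume $1$ to $R_K^n$. Consider an analytic mapping $\f=(f_1,\dots,f_l):U\to K^l$ on an open set $U\subseteq K^n$, and a Schwartz--Bruhat function $\Phi$ on $U$, that is, a locally constant complex function with compact support. Their Igusa local zeta function is
\[
Z_\Phi(s,\f)=\int_U\Phi(x)\,\|\f(x)\|^s\,|dx|,\qquad \operatorname{Re}(s)>0 .
\]
Throughout, $t=q^{-s}$.

For $l=1$ Igusa deduced from Hironaka's theorem that $Z_\Phi(s,\f)$ is rational in $t$ \cite[Theorem 8.2.1]{I}. Meuser treated several polynomials \cite{M}, and Zuniga-Galindo obtained candidate poles from an embedded resolution of $f_1\cdots f_l$ \cite{Z}. For polynomials, Denef replaced resolution by quantifier elimination and cell decomposition \cite{D1}; see \cite{DvdD,C} for the analytic theory. Elementary counting proofs exist for certain polynomials, see \cite{BD} and the references there. The main theorem of Veys and Zuniga-Galindo \cite[Theorem 2.4]{VZ} says that $Z_\Phi(s,\f)$ is rational for every analytic $\f$, and locates its poles by means of any log-principalization of the ideal $\mathcal{I}_{\f}=(f_1,\dots,f_l)$. Its proof has an easy part, the integration of monomials, and a deep part, the existence of log-principalizations in the analytic category, which is quoted from \cite{ENV}.

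In this paper we prove that theorem in full without the deep part (see Theorem \ref{main}). The easy part is Igusa's calculation, and we keep it in a shortened form (Lemma \ref{int}). The existence of log-principalizations is neither used nor reproved. To compute an integral it is enough to monomialize by finite-to-one substitutions, and this can be done in about a page (see Proposition \ref{mono}). The reason why the process ends is that a polynomial with $k+1$ terms vanishes to order at most $k$ on the torus.

The closest earlier arguments are the elementary local resolution theorems of Bierstone and Milman over $\mathbb{R}$ and $\mathbb{C}$ \cite[Section 4]{BM}, and above all that of Greenblatt over local fields of characteristic zero \cite{G}. Half of our induction, the Tschirnhaus transformation followed by monomialization of the coefficients, is classical and occurs in both. The idea of continuing with the Newton polyhedron is in \cite{G}. The simplification lies in the other half, the lowering of the order. In \cite{BM} this requires comparing fractional powers of the coefficients and running a further induction along a sequence of blow-ups. In \cite[Sections 2--3]{G} it requires a subdivision into wedges governed by a hierarchy of constants, estimates on each wedge, and a study of the wedges and of partitions of unity under blow-ups. Here it is one monomial substitution and a count of terms. Our monomialization is weaker than theirs, because the substitutions need not be generically injective, but nothing is lost for integration.

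Three other ingredients are borrowed. The bound on the order is, in one variable, a lemma of Haj\'os \cite{H}. Monomial substitutions attached to a Newton polyhedron were applied to $p$-adic integrals by Denef \cite{D2}. The generic shift that lets us ignore the boundaries of cones is the device of Beck and Sottile \cite{BS}.

The proof of the main theorem occupies Sections 2.1--2.3. The same lemmas then give two further results of \cite{VZ}: the largest real part of the poles (see Corollary \ref{largest}), and the possible poles of a non-degenerate mapping (see Theorem \ref{newton}). For the latter no toric manifold is constructed, and no superfluous rays have to be removed afterwards. Its global version needs a small correction when $l>n$ (see Example \ref{counter}).

We use without proof the inverse and implicit function theorems and the change of variables formula \cite[Chapter 2 and Proposition 7.4.1]{I}, and the elementary convex geometry recalled before Lemma \ref{toric}.

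\section{The Igusa local zeta function of an analytic mapping}

\subsection{Log-principalizations and poles}

\begin{definition}\label{logpr}
A \emph{log-principalization} of $\mathcal{I}_{\f}$ is a proper analytic map $\sigma:X\to U$ from an $n$-dimensional $K$-analytic manifold, with the following properties. It is an isomorphism over $U\setminus\f^{-1}(0)$. The set $\sigma^{-1}(\f^{-1}(0))$ is a union of nonempty closed submanifolds $E_i$ of codimension one, each carrying a pair of positive integers $(N_i,v_i)$, its \emph{numerical data}. If $E_1,\dots,E_r$ are those through a point $b\in X$, then in suitable coordinates at $b$ we have $E_i=\{y_i=0\}$ and
\[
\sigma^*\mathcal{I}_{\f}=\Big(\prod_{i\le r}y_i^{N_i}\Big),\qquad
\sigma^*dx=\text{unit}\cdot\prod_{i\le r}y_i^{v_i-1}\,dy .
\]
\end{definition}

In \cite{VZ} the map $\sigma$ is moreover a composition of blow-ups. We do not need this.

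\begin{theorem}[{\cite[Theorem 2.4]{VZ}}]\label{main}
Let $\f:U\to K^l$ be analytic and let $\Phi$ be a Schwartz--Bruhat function on $U$.

\noindent (1) $Z_\Phi(s,\f)$ is a rational function of $q^{-s}$. In particular it extends meromorphically to $\mathbb{C}$.

\noindent (2) For every log-principalization of $\mathcal{I}_{\f}$, with numerical data $(N_i,v_i)$, each pole of $Z_\Phi(s,\f)$ is of the form
\[
s=-\frac{v_i}{N_i}-\frac{2\pi\sqrt{-1}}{\log q}\,\frac{k}{N_i},\qquad k\in\mathbb{Z}.
\]
\end{theorem}

Both parts end with the following calculation.

\begin{lemma}\label{int}
Let $\sigma:X\to U$ be an analytic map from an $n$-dimensional manifold, and let $\Psi$ be a Schwartz--Bruhat function on $X$. Suppose that the support of $\Psi$ is covered by charts in which
\begin{equation}\label{normal}
\f\circ\sigma=w(y)\prod_{i=1}^n y_i^{N_i},\qquad
\sigma^*dx=\eta(y)\prod_{i=1}^n y_i^{v_i-1}\,dy,
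\end{equation}
where $N_i\ge0$, $v_i\ge1$, and the vector $w$ and the scalar $\eta$ are analytic and nowhere zero. Then $\int_X\Psi\,\|\f\circ\sigma\|^s\,|\sigma^*dx|$ is a finite sum of terms
\[
C\,t^e\prod_{i\in I}\big(1-q^{-v_i}t^{N_i}\big)^{-1},
\]
where $e\in\mathbb{Z}$, $I\subseteq\{1,\dots,n\}$, and the $(N_i,v_i)$ come from one of the charts. If $\Psi\ge0$, the constants $C$ are positive.
\end{lemma}

\begin{proof}
The functions $\Psi$, $\|w\|$ and $|\eta|$ are locally constant. Cut the support of $\Psi$ into finitely many disjoint balls in the charts, on each of which all three are constant. On a ball the integral factors into integrals $\int_D|y|^{Ns+v-1}|dy|$ over discs $D\subset K$. If $0\notin D$, then $|y|$ is constant on $D$. If $D=P_K^e$, the integral is the geometric series $(1-q^{-1})\sum_{j\ge e}(q^{-v}t^N)^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
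Since $\sigma$ is proper, $\Psi=\Phi\circ\sigma$ is a Schwartz--Bruhat function. Since $\sigma$ is an isomorphism over the set where $\f\ne0$, the integral in Lemma \ref{int} equals $Z_\Phi(s,\f)$. In the coordinates of Definition \ref{logpr} we have $\f\circ\sigma=w\prod_{i\le r}y_i^{N_i}$, and the components of $w$ generate the unit ideal at $b$. Hence $w(b)\ne0$, and \eqref{normal} holds near $b$, with the pair $(0,1)$ for the remaining coordinates. So every pole is a zero of some $1-q^{-v_i-N_is}$.
\end{proof}

\subsection{Parametrizations}

\begin{definition}
A \emph{parametrization} of a compact open set $W\subset K^n$ is a finite family of analytic maps $\varphi_\alpha:V_\alpha\to W$, with $V_\alpha\subset K^n$ compact open, for which there are constants $\kappa_\alpha>0$ such that
\begin{equation}\label{param}
\int_W\psi\,|dx|=\sum_\alpha\kappa_\alpha\int_{V_\alpha}(\psi\circ\varphi_\alpha)\,|\Jac\varphi_\alpha|\,|dy|
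\end{equation}
for every continuous $\psi:W\to\mathbb{C}$.
\end{definition}

A single bianalytic map is a parametrization. It is immediate from \eqref{param} that parametrizations can be restricted over a compact open subset of $W$, joined over disjoint sets, composed with parametrizations of the $V_\alpha$, and multiplied by the identity map of a disc.

For an analytic function $g$ put
\[
\varphi^\sharp g=(g\circ\varphi)\cdot\Jac\varphi .
\]
This is the coefficient of $\varphi^*(g\,dx)$, so $(\varphi\circ\chi)^\sharp=\chi^\sharp\varphi^\sharp$. Call $g$ \emph{monomial at} $b$ if its germ at $b$ is a unit times a monomial in the $y_i-b_i$. It is then monomial at all nearby points. Every factor of a monomial germ is monomial, because the $y_i-b_i$ are prime in the domain of convergent power series.

\begin{definition}
The function $g$ is \emph{monomializable on} $W$ if $W$ has a parametrization such that each $\varphi_\alpha^\sharp g$ is monomial at every point of $V_\alpha$. It is \emph{monomializable at} a point if it is so on some compact open neighborhood of that point.
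\end{definition}

By restriction, the last property depends only on the germ of $g$.

\begin{lemma}\label{local}
Let $(\varphi_\alpha)$ be a parametrization of a neighborhood of $a$. If each $\varphi_\alpha^\sharp g$ is monomializable at every point of $\varphi_\alpha^{-1}(a)$, then $g$ is monomializable at $a$.
\end{lemma}

\begin{proof}
Cover the compact set $\varphi_\alpha^{-1}(a)$ by finitely many compact open sets on which $\varphi_\alpha^\sharp g$ is monomializable. Taking differences makes them disjoint, so $\varphi_\alpha^\sharp g$ is monomializable on their union $W_\alpha$. The compact sets $\varphi_\alpha(V_\alpha\setminus W_\alpha)$ miss $a$, hence they miss a small ball around $a$. Restrict all the parametrizations over this ball and compose them.
\end{proof}

In particular we are free to change coordinates. Apart from coordinate changes we need only one kind of parametrization.

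Let $A\subseteq\mathbb{N}^n$ be nonempty. Its \emph{Newton polyhedron} $\Gamma$ is the convex hull of $A+\mathbb{R}_+^n$. For $\xi\in\mathbb{N}^n$, let $d(\xi)=\min_{m\in A}\langle\xi,m\rangle$ and let $v(\xi)$ be the sum of the coordinates of $\xi$. Let $\mathfrak{D}(\Gamma)\subset\mathbb{N}^n$ be the set of primitive normal vectors to the facets of $\Gamma$. Triangulate the normal cones of the vertices of $\Gamma$ without adding rays (see e.g.\ \cite[Section 2]{DH}). This divides $\mathbb{R}_+^n$ into finitely many closed cones $\Delta$ with disjoint interiors. Each is spanned by linearly independent vectors $\xi_1,\dots,\xi_n\in\mathfrak{D}(\Gamma)$, and for each there is a vertex $m_0\in A$ with
\begin{equation}\label{vertex}
\langle\xi_j,m_0\rangle=d(\xi_j),\qquad j=1,\dots,n .
\end{equation}

\begin{lemma}\label{toric}
The set $R_K^n$ has a parametrization by maps $\varphi:R_K^n\to R_K^n$ of the form
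\[
\varphi(y)_i=c_i\prod_{j=1}^n y_j^{\xi_{j,i}},\qquad c_i\in R_K\setminus\{0\},
\]
where $\xi_1,\dots,\xi_n$ are the generators of one of the cones $\Delta$. For such a map,
\begin{equation}\label{pull}
\varphi(y)^m=c^m\prod_j y_j^{\langle\xi_j,m\rangle},\qquad
\Jac\varphi=c'\prod_j y_j^{v(\xi_j)-1},\quad c'\in K^\times .
\end{equation}
In particular $\varphi(y)^{m_0}$ divides $\varphi(y)^m$ for all $m\in A$.
\end{lemma}

\begin{proof}
The formulas \eqref{pull} are direct computations, with $c'=c_1\cdots c_n\det(\xi_{j,i})$, and the last assertion follows from \eqref{vertex}.

Choose $\varepsilon\in(0,1)^n$ such that no point of $\mathbb{Z}^n+\varepsilon$ lies on the boundary of a cone. With $\ord$ taken coordinatewise, the sets
\[
T_\Delta=\{x\in(K^\times)^n\mid \ord x+\varepsilon\in\Delta\}
\]
partition $(R_K\setminus\{0\})^n$. Fix $\Delta$ and consider the endomorphism $\rho(y)_i=\prod_jy_j^{\xi_{j,i}}$ of the group $(K^\times)^n$. Put $\delta=|\det(\xi_{j,i})|$. By Cramer's rule, the kernel of $\rho$ is killed by $\delta$ and the image contains all $\delta$-th powers. So the kernel and the cokernel are finite.

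In each coset of the image choose $c$ with $\ord c+\varepsilon=\sum_j\lambda_j\xi_j$ and $0\le\lambda_j<1$. This is possible because multiplying $c$ by $\rho(y)$ adds $\ord y_j$ to $\lambda_j$. For the same reason, $c\rho(y)\in T_\Delta$ if and only if $y\in R_K^n$. Thus the maps $\varphi=c\rho$ send $(R_K\setminus\{0\})^n$ onto disjoint sets with union $T_\Delta$. Each of them is a local isomorphism there, and takes each of its values exactly $\#\ker\rho$ times. Coordinate hyperplanes have measure zero, so the change of variables formula gives \eqref{param} with weights $1/\#\ker\rho$.
\end{proof}

\subsection{Counting monomials, and rationality}

The \emph{order} of a function at a point is the lowest degree occurring in its Taylor series there.

\begin{lemma}\label{hajos}
A nonzero Laurent polynomial over $K$ with at most $k+1$ terms has order at most $k$ at every point with nonzero coordinates.
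\end{lemma}

\begin{proof}
We use induction on $k$. Divide by one of the terms; this does not change the order. If the result is constant, the order is $0$. Otherwise some partial derivative is nonzero. It has at most $k$ terms, hence order at most $k-1$.
\end{proof}

\begin{proposition}\label{mono}
Every nonzero analytic germ at $0\in K^n$ is monomializable at $0$.
\end{proposition}

\begin{proof}
For $n=1$ every nonzero germ is monomial. Let $n\ge2$, assume the result in dimension $n-1$, and write $x=(x',x_n)$. For $k\ge1$ consider two statements.
\begin{itemize}
\item[$(A_k)$] Every germ $\sum_{m\in A}u_m(x)x^m$, where $A\subset\mathbb{N}^n$, $1\le\#A\le k$ and the $u_m$ are units, is monomializable at $0$.
\item[$(B_k)$] Every germ $h(x')G(x)$, where $h\ne0$ and $G(0,x_n)$ has order at most $k$, is monomializable at $0$.
\end{itemize}
Statement $(A_1)$ is trivial, and we shall prove $(A_k)\Rightarrow(B_k)\Rightarrow(A_{k+1})$. This suffices, since a generic linear change of coordinates gives $G(0,x_n)$ the same order as $G$.

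\smallskip
\emph{Proof of $(A_k)\Rightarrow(B_k)$.} Let $e\le k$ be the order of $G(0,x_n)$. If $e\ge1$, the implicit function theorem solves $\partial^{e-1}G/\partial x_n^{e-1}=0$ as $x_n=\theta(x')$, with $\theta(0)=0$. Substituting $x_n+\theta(x')$ for $x_n$ removes the coefficient of $x_n^{e-1}$. So for every $e\ge0$ we may assume that
\[
G=u(x)\,x_n^e+\sum_{j\in J}a_j(x')\,x_n^j,\qquad J\subseteq\{0,\dots,e-2\},
\]
with $u$ a unit and all $a_j\ne0$. There are at most $k$ summands.

By induction on $n$, a neighborhood of $0$ in $K^{n-1}$ has a parametrization that monomializes $h\prod_ja_j$. Let $\chi$ be one of its maps. The functions $\chi^\sharp h$ and $a_j\circ\chi$ are factors of $\chi^\sharp(h\prod_ja_j)$, so they are monomial at every point. For $\varphi=\chi\times\mathrm{id}$ we have
\[
\varphi^\sharp(hG)=\chi^\sharp h\cdot\Big((u\circ\varphi)\,x_n^e+\sum_{j\in J}(a_j\circ\chi)\,x_n^j\Big).
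\]
After translating any point of $\varphi^{-1}(0)$ to the origin, this is a sum of at most $k$ monomials with unit coefficients. The monomials are distinct, since their degrees in $x_n$ are. Now apply $(A_k)$ and Lemma \ref{local}.

\smallskip
\emph{Proof of $(B_k)\Rightarrow(A_{k+1})$.} Let $g=\sum_{m\in A}u_mx^m$ with $\#A\le k+1$. Take the parametrization of Lemma \ref{toric} for $A$, restricted over a small ball around $0$. By Lemma \ref{local} it suffices to treat $\varphi^\sharp g$ at a point $b$ with $\varphi(b)=0$. By \eqref{vertex} and \eqref{pull}, $\varphi^\sharp g$ is the product of a nonzero constant, a monomial in $y$, and the analytic function
\[
G(y)=\sum_{m\in A}u_m(\varphi(y))\,c^m\prod_jy_j^{\langle\xi_j,m-m_0\rangle}.
\]
Number the coordinates so that $b_j=0$ exactly for $j\le r$, and let $S=\{y_1=\dots=y_r=0\}$. Each component of $\varphi$ is a monomial vanishing at $b$, so it vanishes on all of $S$. Hence \emph{the coefficients $u_m\circ\varphi$ are constant on $S$}, and $G|_S$ is a polynomial in $y_{r+1},\dots,y_n$ with at most $k+1$ terms. Since the $\xi_j$ are linearly independent, only $m_0$ contributes to its constant term, which is therefore nonzero.

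If $r=n$, this says that $G(b)\ne0$, and $\varphi^\sharp g$ is monomial at $b$. If $r<n$, then $G|_S$ has order at most $k$ at $b$, by Lemma \ref{hajos}. After an affine change of $y_{r+1},\dots,y_n$ we have $b=0$, and $G(0,\dots,0,y_n)$ has order at most $k$. The factor in front of $G$ is a monomial in $y_1,\dots,y_r$ times a unit, and the unit can be absorbed into $G$. So $(B_k)$ applies.
\end{proof}

\begin{example}
The germ $g=(x_2^2-x_1^3)^2-x_1^7=x_2^4-2x_1^3x_2^2+(1-x_1)x_1^6$ has three terms. The substitution $x=(y_1^2,y_1^3y_2)$ turns it into $y_1^{12}G$, with $G=(y_2^2-1)^2-y_1^2$. On $y_1=0$ the order of $G$ at $y_2=1$ is two. With $z=y_2-1$ we get $G=(z+2)^2z^2-y_1^2$, which has two terms.
\end{example}

As in \cite{Z}, we pass from one function to a mapping through the product of its components.

\begin{proof}[Proof of Theorem \ref{main}(1)]
By compactness we may assume that $\Phi$ is supported in a sufficiently small neighborhood of a given point. Discard the $f_i$ whose germ at that point is zero; if none remain, then $Z_\Phi(s,\f)=0$. Apply Proposition \ref{mono} to the product of the others. Then $Z_\Phi(s,\f)$ becomes a linear combination of integrals
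\[
\int\Psi\,\|\f\circ\chi\|^s\,|\Jac\chi|\,|dx|,
\]
where $\Psi$ is a Schwartz--Bruhat function, and $\Jac\chi$ and all $f_i\circ\chi$ are monomial at every point. After splitting $\Psi$ and translating, we may assume that $\Psi$ is supported in a ball $B\subseteq R_K^n$ around $0$ on which $f_i\circ\chi=u_ix^{m_i}$ and $\Jac\chi=ux^m$, with $u_i$ and $u$ nowhere zero.

Apply Lemma \ref{toric} to the set of the $m_i$, and restrict over $B$. For each of the resulting maps $\varphi$, one of the monomials $\varphi(y)^{m_i}$ divides the others. So $\sigma=\chi\circ\varphi$ satisfies \eqref{normal}, and Lemma \ref{int} finishes the proof.
\end{proof}

\subsection{The largest real pole}

The following contains \cite[Theorem 2.7]{VZ}. For $l=1$ it goes back to Igusa; see \cite[Remark 2.8]{VZ}.

\begin{corollary}\label{largest}
Suppose that $U$ is compact, that $\Phi$ is its characteristic function, and that $\f$ has a zero. For any log-principalization of $\mathcal{I}_{\f}$ put $\lambda=\min_iv_i/N_i$. Then $-\lambda$ is a pole of $Z_\Phi(s,\f)$, and no pole has larger real part.
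\end{corollary}

\begin{proof}
The second assertion follows from Theorem \ref{main}(2). In the proof of Lemma \ref{int}, let one of the balls be centered at a point of an $E_i$ with $v_i/N_i=\lambda$. All the terms are positive for real $s>-\lambda$, and the term of this ball tends to $+\infty$ as $s$ decreases to $-\lambda$.
\end{proof}

\section{Newton polyhedra and non-degenerate mappings}

Let $\f$ have a nonzero germ at the origin, with $\f(0)=0$. Let $A$ be the set of exponents occurring in the Taylor series of $f_1,\dots,f_l$, and let $\Gamma(\f)$ be its Newton polyhedron. For a face $\tau$, let $\f_\tau$ be the part of the Taylor series of $\f$ with exponents in $\tau$. Put $\mu=\min\{l,n\}$.

\begin{definition}[{\cite[Definition 3.1]{VZ}}]
The mapping $\f$ is \emph{strongly non-degenerate at the origin} if, for every compact face $\tau$ of $\Gamma(\f)$, the Jacobian matrix of $\f_\tau$ has rank $\mu$ at each zero of $\f_\tau$ in $(K^\times)^n$. A polynomial mapping is \emph{strongly non-degenerate} if this holds for all faces, including $\Gamma(\f)$ itself.
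\end{definition}

For such mappings one application of Lemma \ref{toric} is enough. The argument follows Denef's approach to the case $l=1$ \cite{D2}.

\begin{theorem}[{cf.\ \cite[Theorem 3.11]{VZ}}]\label{newton}
Assume one of the following.

\noindent (1) $\f$ is strongly non-degenerate at the origin, and $\Phi$ is supported in a sufficiently small neighborhood of the origin.

\noindent (2) $\f$ is a strongly non-degenerate polynomial mapping, and $\Phi$ is supported in $R_K^n$.

\noindent Then every pole of $Z_\Phi(s,\f)$ is a zero of $1-q^{-v(\xi)-d(\xi)s}$ for some $\xi\in\mathfrak{D}(\Gamma(\f))$, or a zero of $1-q^{-\mu-s}$. In case (1) the second possibility can be omitted if $l\ge n$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{toric} to $A$, restricting in case (1) over a ball on which $\f$ is given by its Taylor series. For each map $\varphi$ we have $\f\circ\varphi=G(y)\prod_jy_j^{d(\xi_j)}$, with $G$ analytic and $K^l$-valued. So we must study the integrals
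\begin{equation}\label{newint}
\int\Psi(y)\,\|G(y)\|^s\prod_j|y_j|^{d(\xi_j)s+v(\xi_j)-1}\,|dy|
\end{equation}
for $\Psi$ supported near a point $b$. In case (1) it is enough to take $b\in\varphi^{-1}(0)$, by the compactness argument of Lemma \ref{local}. If $G(b)\ne0$, Lemma \ref{int} gives only poles of the first kind.

Suppose that $G(b)=0$, and that $b_j=0$ exactly for $j\le r$. Let $\tau$ be the face of $\Gamma(\f)$ on which $\langle\xi_j,\cdot\rangle=d(\xi_j)$ for all $j\le r$; it contains $m_0$. In case (1), $\varphi(b)=0$ means that all coordinates of $\xi_1+\dots+\xi_r$ are positive, so $r\ge1$ and $\tau$ is compact. In both cases we have the polynomial identity
\[
\f_\tau(\varphi(y))=G(0,\dots,0,y_{r+1},\dots,y_n)\prod_jy_j^{d(\xi_j)} .
\]
Both sides vanish at $(1,\dots,1,b_{r+1},\dots,b_n)$, where $\varphi$ is a local isomorphism. By non-degeneracy, the matrix $\big(\partial G_i/\partial y_j(b)\big)_{i\le l,\,j>r}$ has rank $\mu$. Thus $\mu\le n-r$, and in case (1) this forces $l<n$.

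Choose a $\mu\times\mu$ minor of this matrix of largest absolute value, and let $z$ be the corresponding $\mu$ components of $G$. Then $y_1,\dots,y_r,z$ are part of a coordinate system at $b$, and $\|G\|=\|z\|$ near $b$. This equality is trivial if $\mu=l$. Otherwise $\mu=n$ and $r=0$, and by Cramer's rule each $G_i$ is an $R_K$-linear form in $z$ plus $O(\|z\|^2)$, which gives it again.

In these coordinates \eqref{newint} is computed as in Lemma \ref{int}, with one additional factor, the integral of $\|z\|^s$ over a ball in $K^\mu$. If the ball misses $0$, then $\|z\|$ is constant on it. If the ball is $(P_K^e)^\mu$, the factor is $(1-q^{-\mu})\sum_{j\ge e}(q^{-\mu}t)^j$.
\end{proof}

\begin{example}\label{counter}
In the arXiv version of \cite[Theorem 3.11]{VZ}, case (2) is stated with $l$ in place of $\mu$. For $l>n$ the change is necessary. Take $n=1$ and $\f=(x^2(x-1),\,x^3(x-1))$. Then $\Gamma(\f)=[2,\infty)$, and $\f$ is strongly non-degenerate. On $R_K$ we have $\|\f(x)\|=|x|^2|x-1|$, so the disc $1+P_K$ produces a pole of $\int_{R_K}\|\f\|^s|dx|$ at $s=-1=-\mu$. The list with $l$ allows only the real parts $-1/2$ and $-2$. The explicit formula \cite[Theorem 4.2]{VZ} does have $\min\{l,n\}$ in the corresponding place.
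\end{example}

\end{document}
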